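\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[A short proof of the secondary term asymptotic]{A short proof of the secondary term asymptotic for zeros of quadratic forms over number fields}
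\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the zeros of a nondegenerate quadratic form in an even number $n$ of variables over a number field, counted at scale $X$ with an adelic Schwartz weight. Getz showed that for $n>4$ the count is
$$
c_1X^{n-2}+c_2X^{n/2}+O(X^{n/2-1+\varepsilon}),
$$
where $c_2$ is a sum over the zeros of the dual form, and he gave a similar formula for $n=4$. We give a short proof of his theorem, in the same generality and with the same constants. It rests on one exact formula for the integrals produced by the $\delta$-symbol. It uses no stationary phase estimates, no analytic theory of Hecke $L$-functions and no contour shift, and it yields the error term $O(X^{n/2-1}\log X)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The circle method and zeros of quadratic forms}
Let $Q$ be a nondegenerate rational quadratic form in $n$ variables, with matrix $J$, and let $f_\infty$ be a Schwartz function on $\RR^n$. We are interested in the behavior for large $X$ of
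$$
N(X)=\sum_{\substack{\xi\in\ZZ^n\\ Q(\xi)=0}}f_\infty\left(\frac{\xi}{X}\right).
$$
Heath-Brown \cite{HB} studied such sums using the $\delta$-symbol of Duke, Friedlander and Iwaniec \cite{DFI}. For even $n>4$ he obtained a main term $c_1X^{n-2}$ with error $O(X^{n/2+\varepsilon})$. Getz \cite{G1} found a secondary term $c_2X^{n/2}$ inside this error and bounded what remains by $O(X^{n/2-1+\varepsilon})$. His theorem \cite[Theorem 3.3]{G1} covers every number field, every even $n\geq4$ and arbitrary congruence conditions. The purpose of this paper is to give a simpler proof of it.

\subsection{The result over the rationals}
The general statement is Theorem \ref{thm:main}. Here we record what it says about the sum above. Put $f=f_\infty\one_{\widehat{\ZZ}^n}$ and $\Phi_0=\Phi_{0\infty}\one_{\widehat{\ZZ}^2}$, where $\Phi_{0\infty}\in\cS(\RR^2)$ satisfies $\Phi_{0\infty}(t,0)=0$ and $\int_\RR\Phi_{0\infty}(0,t)dt=1$. With $\psi$ and the measures as in \S\ref{sec:notation}, define for $\mathrm{Re}(s)>1$
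$$
\cD(1_s,\xi)=\int_{\A_\QQ^\times\times\A_\QQ^n}\left(\Phi_0\left(\tfrac{Q(w)}{t},t\right)-\Phi_0\left(t,\tfrac{Q(w)}{t}\right)\right)f(w)\psi\left(\tfrac{\langle\xi,w\rangle}{t}\right)|t|^s\,dw\,dt^\times .
$$
We write $Q^\vee$ for the dual form, whose matrix is $J^{-1}$.

\begin{thm}\label{thm:intro}
Let $n\geq4$ be even. Each $\cD(1_s,\xi)$ continues meromorphically to $\mathrm{Re}(s)>-n/2$, and as $X\to\infty$
$$
N(X)=c_0X^{n-2}\log X+c_1X^{n-2}+c_2X^{n/2}+O(X^{n/2-1}\log X).
$$
Here $c_0$ and $c_1$ are the coefficients of $(s+1)^{-2}$ and $(s+1)^{-1}$ in the Laurent expansion of $\cD(1_s,0)$ at $s=-1$, and
$$
c_2=\sum_{\substack{\xi\in\QQ^n\\ Q^\vee(\xi)=0}}\Res_{s=1-n/2}\cD(1_s,\xi),
$$
with the term $\xi=0$ omitted if $n=4$. One has $c_0=0$ if $n>4$, and $c_0=c_2=0$ if $(-1)^{n/2}\det J$ is not a square.
\end{thm}

\subsection{Remarks on related literature}
The only earlier proof of the general theorem known to us is the one in \cite{G1}. It expands $N(X)$ over Hecke characters and shifts a contour. This requires bounds for local integrals that are uniform in both the dual variable and the character. They are obtained by stationary phase at the archimedean places and by a separate argument at the ramified finite places. They are then combined with an unramified computation and with functional equations and growth estimates for Hecke $L$-functions.

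Tran \cite{Tr} treats odd $n$ over $\QQ$ by a contour shift, taking the archimedean input from \cite{G1}. Quaternary forms over $\QQ$ with congruence conditions are studied by Heath-Brown's method in \cite{Li} and \cite{HSS}, and Mettasch \cite{Me} gives exact formulae over $\mathbb{F}_q[t]$. For the form $x_1^2+\dots+x_{n-1}^2-x_n^2$ and radial weights, Kelmer and Yu \cite{KY} use Eisenstein series to count primitive zeros with an error term smaller than ours. There are also summation formulae for quadrics, due to Getz \cite{G3} and Hsu \cite{Hs}, which lead to complete expansions of counts carrying an arithmetic weight. These rest on truncated theta lifts and the minimal representation.

Several of our ingredients are borrowed. The opening moves are those of \cite{G1}: the $\delta$-symbol in the adelic form of \cite{G2} (see \cite{BV} for an earlier version over number fields), Poisson summation, and Fourier inversion in the first variable of $\Phi_0$. Weil's formula for the Fourier transform of a quadratic character is also a basic tool in \cite{G1}. Removing a common divisor to reach a Ramanujan sum, as we do at the unramified places, is classical and appears in \cite[\S6]{G1}. Integrals shaped like our \eqref{K} arise from the Iwasawa decomposition in \cite[\S3]{G3}. For split forms, Lemma \ref{lem:local} is akin to an observation in \cite[\S4]{Hs} about test functions supported away from the origin of $F^2$. Our treatment of $\xi=0$ follows Tate's continuation of zeta integrals \cite{Ta}. What we add is the exact formula of Theorem \ref{thm:exact} and the direct deduction of the asymptotic from it.

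\subsection{Sketch of the proof}
After the opening moves, $N(X)$ is a sum of integrals with phase
$$
\frac{xQ(w)+\langle\xi,w\rangle}{t}.
$$
The difficulty is that $t$ and $x$ can be small at the same time. The phase, however, is unchanged when $(t,x,\xi)$ is multiplied by a scalar. We therefore use polar coordinates in the $(t,x)$-plane at every place; at a finite place this means putting $x/t$ in lowest terms. After rescaling, one of $t$ and $x$ is bounded away from $0$. If it is $t$, the integral is an ordinary Fourier transform. If it is $x$, one application of Weil's formula turns the integral into an ordinary Fourier transform. Hence everything can be written exactly in terms of a single Schwartz function $\Psi$.

It remains to sum $\Psi$ over lattices. The terms with $Q^\vee(\xi)\neq0$ are bounded trivially, and the others are evaluated by Poisson summation in one variable. The constants need not be computed, because the coefficients of an asymptotic expansion are automatically the residues of its Mellin transform.

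Apart from standard facts about ideles, Hilbert symbols and Schwartz functions, the only results we quote are Poisson summation and Weil's formula. No result of \cite{G1} is assumed.

\subsection{Outline of the paper}
Notation and the quoted results are in \S\ref{sec:notation}. The global argument is in \S\ref{sec:asymptotic}. It assumes two local lemmas, which are proved independently in \S\ref{sec:local} and \S\ref{sec:unram}.

\section{Notation}\label{sec:notation}

\subsection{Quadratic forms}
Throughout, $F$ is a number field, $n\geq4$ is even, $V=\GG_a^n$ and $\langle x,y\rangle=x^ty$. For a symmetric matrix $J\in\GL_n(F)$ we put
$$
Q(x)=\tfrac12\langle x,Jx\rangle,\qquad Q^\vee(x)=\tfrac12\langle x,J^{-1}x\rangle .
$$
The product of Hilbert symbols
$$
\cG(t)=\prod_v\big(t_v,(-1)^{n/2}\det J\big)_v
$$
is a character of $C_F:=F^\times\backslash\A_F^\times$ with $\cG^2=1$. It is trivial exactly when $(-1)^{n/2}\det J$ is a square in $F$.

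\subsection{Adelic notation}
For $X>0$ let $\Delta(X)$ be the idele equal to $X^{1/[F:\QQ]}$ at the infinite places and to $1$ elsewhere. Thus $|\Delta(X)|=X$ and $\cG(\Delta(X))=1$. The letter $\chi$ denotes a character of the compact group $C_F/\Delta(\RR_{>0})$, and $\chi_s=\chi|\cdot|^s$. We let $\delta_\chi$ be $1$ if $\chi$ is trivial and $0$ otherwise. Likewise $\delta_\xi$ is $1$ if $\xi=0$ and $0$ otherwise. For a finite set of places $S$, a subscript $S$ indicates the component at $S$.

Let $\Gamma_{F\infty}(s)$ be the product of a factor $\pi^{-s/2}\Gamma(s/2)$ for each real place and a factor $2(2\pi)^{-s}\Gamma(s)$ for each complex place. Set
$$
\Lambda_F=\Gamma_{F\infty}\zeta_F,\qquad z_F=\Res_{s=1}\zeta_F(s),\qquad \ell_F=\Res_{s=1}\Lambda_F(s)=\Gamma_{F\infty}(1)z_F .
$$

\subsection{Poisson summation and Haar measures}
Fix a nontrivial character $\psi$ of $F\backslash\A_F$. All additive measures, local and global, are self-dual for $\psi$, and $\widehat h(z)=\int h(w)\psi(\langle z,w\rangle)dw$. For $h\in\cS(\A_F^k)$ and $t\in\A_F^\times$, Poisson summation reads
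\begin{equation}\label{PS}
\sum_{\xi\in F^k}h(t\xi)=|t|^{-k}\sum_{\xi\in F^k}\widehat h(\xi/t).
\end{equation}
The local factor of $dt^\times$ is $dt/|t|$ at an infinite place and $\zeta_v(1)dt/|t|$ at a finite place. This is the normalization in force in the proof of \cite[Theorem 3.3]{G1}. The norm one subgroup of $C_F$ then has volume $z_F$ \cite{Ta}, so
\begin{equation}\label{vol}
\int_{C_F}\chi(t)g(|t|)\,dt^\times=\delta_\chi z_F\int_0^\infty g(r)\frac{dr}{r}
\end{equation}
whenever $g(r)/r$ is integrable.

\subsection{Local notation and Weil's formula}
In this subsection, \S\ref{sec:local} and \S\ref{sec:unram} we work at one place $v$ and write $F,\psi,\cG$ for $F_v,\psi_v,\cG_v$. There is a constant $\gamma_0$, depending only on $Q$ and $\psi$, such that
\begin{equation}\label{Weil}
\int_{V(F)}h(w)\psi(cQ(w))\,dw=\gamma_0\,\cG_{-n/2}(c)\int_{V(F)}\widehat h(z)\,\overline\psi\left(\frac{Q^\vee(z)}{c}\right)dz
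\end{equation}
for all $c\in F^\times$ and $h\in\cS(V(F))$. Indeed, \cite[\S14, Th\'eor\`eme 2]{We} is this formula with the factor $\gamma(cQ)|\det cJ|^{-1/2}$, where $\gamma$ is the Weil index. The index is multiplicative in orthogonal sums, and on forms in one variable it satisfies $\gamma(a)\gamma(b)=(a,b)\gamma(1)\gamma(ab)$ \cite[\S\S25, 28]{We}. Diagonalizing $Q$ and using $(c,c)=(c,-1)$ gives $\gamma(cQ)=\cG(c)\gamma(Q)$, since $n$ is even.

For $h\in\cS(F^2\times V(F))$, $b\in F^\times$ and $\eta\in V(F)$ we put
$$
\cH(h)(b,\eta)=\int_{F\times V(F)}h(b,x,w)\,\psi\left(\frac{xQ(w)+\langle\eta,w\rangle}{b}\right)dx\,dw .
$$

\section{The asymptotic formula}\label{sec:asymptotic}

Fix $f\in\cS(V(\A_F))$, and fix $\Phi_0\in\cS(\A_F^2)$ with
\begin{equation}\label{Phi0}
\Phi_0(t,0)=0\ \text{ for all }t,\qquad \int_{\A_F}\Phi_0(0,t)\,dt=\Gamma_{F\infty}(1).
\end{equation}
Implied constants may depend on $F,Q,\psi,f$ and $\Phi_0$.

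\subsection{Adelic integrals}
Put $\Omega(x,y)=\Phi_0(x,y)-\Phi_0(y,x)$. For $t\in\A_F^\times$ and $\xi\in V(F)$ let
\begin{align*}
I(t,\xi)&=\int_{V(\A_F)}\Omega\left(\frac{Q(w)}{t},t\right)f(w)\,\psi\left(\frac{\langle\xi,w\rangle}{t}\right)dw,\\
\cD(\chi_s,\xi)&=\int_{\A_F^\times}I(t,\xi)\chi_s(t)\,dt^\times .
\end{align*}
Since $I(t,\xi)\ll\sup_u|\Omega(u,t)|$, the last integral converges absolutely for $\mathrm{Re}(s)>1$. In the notation of \cite{G1}, with $\Phi=\Phi_0\otimes f$, one has by definition
$$
\cD(\chi_s,\xi)=\cI(\Phi,\chi_s)(\xi)-\cI(\Phi^{\mathrm{sw}},\chi_s)(\xi).
$$

Choose a finite set $S$ containing the infinite and dyadic places, so large that for $v\notin S$ the character $\psi_v$ has conductor $\OO_v$, the matrix $J$ lies in $\GL_n(\OO_v)$, and $f$ and $\Phi_0$ have local factors $\one_{V(\OO_v)}$ and $\one_{\OO_v^2}$. Fix a uniformizer $\varpi_v$ for each $v\notin S$. Let $M$ be the set of ideles $m=\varpi_{v_1}\cdots\varpi_{v_j}$ with $j\geq0$ and distinct $v_i\notin S$, and put $\mu(m)=(-1)^j$. Note that $\sum_{m\in M}|m|^\sigma\leq\zeta_F(\sigma)$ for $\sigma>1$.

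\begin{thm}\label{thm:exact}
There is a function $\Psi\in\cS(\A_F^3\times V(\A_F))$ such that
\begin{equation}\label{exact}
I(t,\xi)=\cG_{n/2}(t)\sum_{m\in M}\mu(m)|m|\,K(t/m,\xi)
\end{equation}
for all $t$ and $\xi$, where
\begin{equation}\label{K}
K(t,\xi)=\int_{\A_F^\times}\Psi\left(a,\frac ta,\frac{Q^\vee(\xi)}{at},\frac\xi a\right)\cG_{1-n/2}(a)\,da^\times .
\end{equation}
Moreover,
\begin{equation}\label{vanish}
\int_{\A_F}\Psi(a,b,0,0)\,da=0\qquad\text{for all }b\in\A_F.
\end{equation}
\end{thm}

\begin{proof}
Let $\phi(t,x)=\int_{\A_F}\Omega(u,t)\overline\psi(ux)du$. This is a Schwartz function whose factor at each $v\notin S$ is $\one_{\OO_v^2}$. Fourier inversion gives
\begin{equation}\label{inv}
I(t,\xi)=\int_{\A_F\times V(\A_F)}\phi(t,x)f(w)\,\psi\left(\frac{xQ(w)+\langle\xi,w\rangle}{t}\right)dx\,dw .
\end{equation}

For each $v$ choose a nonnegative $\rho_v\in C_c^\infty(F_v^2-0)$ with
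$$
\int_{F_v^\times}\rho_v(z/a)\,da^\times=1\qquad\text{for all }z\in F_v^2-0 .
$$
For $v\notin S$ we take the characteristic function of $\{(b,x):\max(|b|,|x|)=1\}$. For $v\in S$ we take any nonnegative element of $C_c^\infty(F_v^2-0)$ that is positive on this set, and divide it by its integral over dilations. Let $\rho=\prod_v\rho_v$. Insert $1=\int_{\A_F^\times}\rho(t/a,x/a)da^\times$ into \eqref{inv}, which preserves absolute convergence, and replace $x$ by $ax$. We get
\begin{equation}\label{polar}
I(t,\xi)=\int_{\A_F^\times}H(a,t/a,\xi/a)\,|a|\,da^\times,
\end{equation}
where
$$
H(a,b,\eta)=\int_{\A_F\times V(\A_F)}\phi(ab,ax)\rho(b,x)f(w)\,\psi\left(\frac{xQ(w)+\langle\eta,w\rangle}{b}\right)dx\,dw .
$$
This integral factors as $H_S\prod_{v\notin S}H_v$. Write $u=Q^\vee(\eta)/b$.

On the support of $\rho_S$ each $(b_v,x_v)$ lies in a compact subset of $F_v^2-0$. Therefore $\phi_S(ab,ax)\rho_S(b,x)f_S(w)$ is a Schwartz function of $(a,b,x,w)\in F_S^3\times V(F_S)$. Apply Lemma \ref{lem:local} at each place of $S$ in turn, with $a$ and the variables at the other places as parameters. It gives $\Psi_S\in\cS(F_S^3\times V(F_S))$ with
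$$
H_S(a,b,\eta)=\cG_{n/2}(b)\,\Psi_S(a,b,u,\eta).
$$
For $v\notin S$ we have $\phi_v(ab,ax)\rho_v(b,x)=\one_{\OO_v}(a)\rho_v(b,x)$, so Lemma \ref{lem:unram} gives
$$
H_v(a,b,\eta)=\cG_{n/2}(b)\big(\Psi_v(a,b,u,\eta)-|\varpi_v|\,\Psi_v(a,b/\varpi_v,\varpi_vu,\eta)\big),
$$
where $\Psi_v=\one_{\OO_v^3\times V(\OO_v)}$. Put $\Psi=\Psi_S\prod_{v\notin S}\Psi_v$ and multiply out:
$$
H(a,b,\eta)=\cG_{n/2}(b)\sum_{m\in M}\mu(m)|m|\,\Psi(a,b/m,mu,\eta).
$$
Substituting in \eqref{polar} gives \eqref{exact}. Only the finitely many $m$ for which $t/m$ is integral outside $S$ contribute, and the decay of $\Psi$ in its first two variables makes \eqref{K} converge absolutely.

Finally, for $b\in F_S^\times$ and $x\in F_S$,
$$
\int_{F_S}\phi_S(ab,ax)\,da=|b|^{-1}\int_{F_S^2}\Omega_S(t',t)\,\overline\psi(t'tx/b)\,dt'\,dt=0,
$$
because $\Omega_S$ is antisymmetric. Thus $\int_{F_S}H_S(a,b,0)da=0$, that is, $\int_{F_S}\Psi_S(a,b,0,0)da=0$. By continuity this holds for all $b\in F_S$, and \eqref{vanish} follows.
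\end{proof}

\subsection{Lattice sums}
Call a measurable function $h$ on $\A_F^k$ \emph{rapidly decreasing} if $h(z)$ vanishes unless the finite part of $z$ lies in a fixed compact set, and $h(z)\ll_B(1+\|z_\infty\|)^{-B}$ for every $B$. Here $\|\cdot\|$ is a Euclidean norm on $F_\infty^k$. The letter $W$ denotes a nonnegative rapidly decreasing function, which may change from line to line. The following estimates are standard.

\begin{lem}\label{lem:sums}
In \textup{(a)} and \textup{(b)} below, $W$ is independent of $t\in\A_F^\times$.
\begin{itemize}
\item[(a)] If $h$ is rapidly decreasing on $\A_F^k\times\A_F^l$ and $A\geq k$, then
$$\sum_{0\neq d\in F^k}|h(td,z)|\leq|t|^{-A}W(z).$$
\item[(b)] If $h\in\cS(\A_F\times\A_F^l)$, then
$$\Big|\sum_{d\in F^\times}h(td,z)-|t|^{-1}\int_{\A_F}h(b,z)\,db\Big|\leq W(z).$$
\item[(c)] If $h$ is rapidly decreasing on $\A_F\times V(\A_F)$, then for every real $\sigma$
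$$\sum_{0\neq\xi\in V(F)}\int_{\A_F^\times}|h(a,\xi/a)|\,|a|^\sigma da^\times<\infty .$$
If $\sigma>1$, the term $\xi=0$ may be included.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\nu=[F:\QQ]$. Since $C_F/\Delta(\RR_{>0})$ is compact, we may assume that $t/\Delta(|t|)$ lies in a fixed compact subset of $\A_F^\times$. Then only those $d$ in a fixed lattice $L\subset F_\infty^k\cong\RR^{k\nu}$ contribute. For each integer $B>A\nu$ the sum is at most a constant times $(1+\|z_\infty\|)^{-B}$ times
$$
\sum_{0\neq d\in L}(1+|t|^{1/\nu}\|d\|)^{-B}\ll\min(|t|^{-k},|t|^{-B/\nu})\leq|t|^{-A}.
$$
The sum vanishes when the finite part of $z$ is outside a compact set. Taking the infimum over $B$ gives $W$.

(b) Let $\widehat h$ be the Fourier transform in the first variable. By \eqref{PS} the difference is $|t|^{-1}\sum_{d\in F^\times}\widehat h(d/t,z)-h(0,z)$. Apply (a) with $A=1$.

(c) The expression equals $\int_{C_F}\sum_{c\in F^\times}\sum_{\xi\neq0}|h(ca,\xi/a)|\,|a|^\sigma da^\times$. By (a) the double sum is $O(|a|^{A'-A})$ for any $A\geq1$ and $A'\geq n$, and $A'-A$ can be any real number. For $\xi=0$ use $\sum_c|h(ca,0)|\ll|a|^{-A}$, with $A=1$ if $|a|\leq1$ and $A$ large otherwise.
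\end{proof}

For $y\in C_F$ and $\xi\in V(F)$ put
$$
T_\xi(y)=\sum_{d\in F^\times}I(dy,\xi).
$$

\begin{prop}\label{prop:expansion}
The series $\sum_\xi\sum_d|I(dy,\xi)|$ converges. There are complex numbers $\alpha_\xi$, $\beta$, $\beta'$ such that for $|y|\leq1$
$$
\sum_{\xi\in V(F)}\Big|T_\xi(y)-\alpha_\xi\cG_{n/2-1}(y)-\delta_\xi|y|\big(\beta-\beta'\log|y|\big)\Big|\ll|y|^{n/2}\big(2-\log|y|\big).
$$
They satisfy
\begin{equation}\label{conditions}
\sum_\xi|\alpha_\xi|<\infty,\qquad\alpha_\xi=0\text{ if }Q^\vee(\xi)\neq0,\qquad\beta'=0\text{ unless }n=4\text{ and }\cG=1 .
\end{equation}
\end{prop}

\begin{proof}
Below, $c,d,e$ run over $F^\times$. Let
$$
U_\xi(y)=\sum_dK(dy,\xi)=\int_{\A_F^\times}\sum_d\Psi\left(a,\frac{dy}{a},\frac{Q^\vee(\xi)}{ady},\frac\xi a\right)\cG_{1-n/2}(a)\,da^\times .
$$
Bound $|\Psi|$ by its supremum over the third variable, and apply Lemma \ref{lem:sums}(a) with $A=n$ followed by (c). This shows that the sums over $\xi,d$ and the integral over $a$ together converge absolutely, and that
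\begin{equation}\label{trivial}
\sum_\xi\sum_d|K(dy,\xi)|\ll|y|^{-n}\qquad\text{for all }y .
\end{equation}
By \eqref{exact}, the first assertion follows and
\begin{equation}\label{TU}
T_\xi(y)=\cG_{n/2}(y)\sum_{m\in M}\mu(m)|m|\,U_\xi(y/m).
\end{equation}

Call a family of functions
$$
P_\xi(y)=\alpha_\xi|y|^{-1}+\delta_\xi\,\cG_{1-n/2}(y)\big(\beta-\beta'\log|y|\big)
$$
\emph{admissible} if its coefficients satisfy \eqref{conditions}. We claim that for some admissible family
\begin{equation}\label{claim}
\sum_\xi|U_\xi(y)-P_\xi(y)|\ll1\qquad\text{for }|y|\leq1 .
\end{equation}

\smallskip\noindent\emph{The terms with $Q^\vee(\xi)\neq0$.}
Put $e=Q^\vee(\xi)/d$, take absolute values, and let $d$ and $e$ vary independently. Two applications of Lemma \ref{lem:sums}(a) with $A=1$ give
$$
\sum_{d,e}\left|\Psi\left(a,\frac{dy}{a},\frac{e}{ay},\frac\xi a\right)\right|\leq\left|\frac ay\right||ay|\,W(a,\xi/a)=|a|^2W(a,\xi/a).
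$$
By (c), these terms contribute $O(1)$ to \eqref{claim}.

\smallskip\noindent\emph{The terms with $Q^\vee(\xi)=0$ and $\xi\neq0$.}
Lemma \ref{lem:sums}(b) gives
$$
\sum_d\Psi\left(a,\frac{dy}a,0,\frac\xi a\right)=\left|\frac ay\right|\int_{\A_F}\Psi\left(a,b,0,\frac\xi a\right)db+O\big(W(a,\xi/a)\big).
$$
We therefore take
$$
\alpha_\xi=\int_{\A_F^\times}\int_{\A_F}\Psi(a,b,0,\xi/a)\,db\;\cG_{2-n/2}(a)\,da^\times .
$$
By (c), these numbers are absolutely summable and the errors contribute $O(1)$.

\smallskip\noindent\emph{The term $\xi=0$.}
Let $h(a,b)=\Psi(a,b,0,0)$, let $\widehat h$ be its Fourier transform in the first variable, and let $\theta(b)=\sum_dh(0,db)$. Then
$$
U_0(y)=\int_{C_F}\sum_{c,d}h(ca,dy/a)\,\cG_{1-n/2}(a)\,da^\times .
$$
For $|a|\leq1$ apply Poisson summation in $c$. Since $\widehat h(0,b)=0$ by \eqref{vanish}, we obtain
\begin{align}\label{three}
\begin{split}
U_0(y)&=\int_{|a|\geq1}\sum_{c,d}h\left(ca,\frac{dy}a\right)\cG_{1-n/2}(a)\,da^\times
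+\int_{|a|\leq1}\sum_{c,d}\widehat h\left(\frac ca,\frac{dy}a\right)\cG_{-n/2}(a)\,da^\times\\
&\quad-\cG_{1-n/2}(y)\int_{|b|\geq|y|}\theta(b)\,\cG_{n/2-1}(b)\,db^\times .
\end{split}
\end{align}
The integrals are over subsets of $C_F$, and in the last one we have put $b=y/a$.

In the first two integrals evaluate the sum over $d$ by Lemma \ref{lem:sums}(b). By (a), the remaining sums over $c$ are $O(|a|^{-A})$ in the first integral and $O(|a|^A)$ in the second, for every $A\geq1$. So each of these integrals is a constant multiple of $|y|^{-1}$, plus $O(1)$.

By (a) and (b) we can write
$$
\theta(b)=\kappa|b|^{-1}\one_{|b|\leq1}+\theta_0(b),\qquad\theta_0(b)\ll\min(1,|b|^{-n}),
$$
with $\kappa$ constant. Since $n/2-1>0$, the integral of $\theta_0\cG_{n/2-1}$ over $C_F$ converges, and the part with $|b|<|y|$ is $O(|y|^{n/2-1})$. Thus $\theta_0$ contributes to \eqref{three} a constant multiple of $\cG_{1-n/2}(y)$, plus $O(1)$. By \eqref{vol}, the rest of $\theta$ contributes
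$$
-\delta_{\cG}\,\kappa z_F\,|y|^{1-n/2}\int_{|y|}^1r^{n/2-2}\frac{dr}{r}.
$$
This is zero if $\cG\neq1$. If $\cG=1$, it is a linear combination of $|y|^{1-n/2}$ and $|y|^{-1}$ when $n>4$, and a multiple of $|y|^{-1}\log|y|$ when $n=4$. This proves \eqref{claim}.

\smallskip\noindent\emph{The sum over $m$.}
For $|y|\geq1$ the left side of \eqref{claim} is $O(|y|^{-1/2})$, by \eqref{trivial} and the form of $P_\xi$. It is therefore $O(|y|^{-\varepsilon})$ for all $y$, uniformly in $0<\varepsilon\leq\frac12$. Put
$$
P_\xi^*(y)=\sum_{m\in M}\mu(m)|m|\,P_\xi(y/m).
$$
This family is again admissible, because $\sum_m|m|^2$ and $\sum_m|m|^{n/2}(1-\log|m|)$ converge. By \eqref{TU},
$$
\sum_\xi\big|T_\xi(y)-\cG_{n/2}(y)P_\xi^*(y)\big|\ll|y|^{n/2-\varepsilon}\zeta_F(1+\varepsilon)\ll\varepsilon^{-1}|y|^{n/2-\varepsilon}.
$$
Taking $\varepsilon=(2-\log|y|)^{-1}$ proves the proposition, with the coefficients of $P_\xi^*$.
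\end{proof}

\subsection{The main theorem}
Let
$$
N(X)=\sum_{\substack{\xi\in V(F)\\ Q(\xi)=0}}f\left(\frac{\xi}{\Delta(X)}\right).
$$
The following is \cite[Theorem 3.3]{G1}, with $\log X$ in place of $X^\varepsilon$ in the error term.

\begin{thm}\label{thm:main}
Each $\cD(\chi_s,\xi)$ continues meromorphically to $\mathrm{Re}(s)>-n/2$. If $n>4$, or if $n=4$ and $\det J\notin(F^\times)^2$, then as $X\to\infty$
\begin{align*}
N(X)&=\frac{X^{n-2}}{\ell_F}\Res_{s=-1}\cD(1_s,0)\\
&\quad+\frac{X^{n/2}}{\ell_F}\sum_{\substack{\xi\in V(F)\\ Q^\vee(\xi)=0}}\Res_{s=1-n/2}\cD(\cG_s,\xi)+O(X^{n/2-1}\log X).
\end{align*}
If $n=4$ and $\det J\in(F^\times)^2$, then
\begin{align*}
N(X)&=\ell_FX^2\log X\lim_{s\to-1}\frac{\cD(1_s,0)}{\Lambda_F(s+2)^2}+\frac{X^2}{\ell_F}\Res_{s=-1}\cD(1_s,0)\\
&\quad+\frac{X^2}{\ell_F}\sum_{\substack{0\neq\xi\in V(F)\\ Q^\vee(\xi)=0}}\Res_{s=-1}\cD(\cG_s,\xi)+O(X\log X).
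\end{align*}
The sums over $\xi$ converge absolutely.
\end{thm}

\begin{proof}
Let $y=\Delta(X)^{-1}$. For $k\in F$ consider the sum
$$
\sum_{d\in F^\times}\Omega(ky/d,dy).
$$
If $k\neq0$, the substitution $d\mapsto k/d$ changes its sign, so it vanishes. If $k=0$, then by \eqref{Phi0}, \eqref{PS} and Lemma \ref{lem:sums}(a) it equals
$$
\Sigma(X):=\sum_{d\in F}\Phi_0(0,dy)=\Gamma_{F\infty}(1)X+O_A(X^{-A})
$$
for every $A>0$. This is the $\delta$-symbol. Taking $k=Q(\xi)$, we get the absolutely convergent expansion
$$
\Sigma(X)N(X)=\sum_{d\in F^\times}\sum_{\xi\in V(F)}\Omega\left(\frac{Q(y\xi)}{dy},dy\right)f(y\xi).
$$
For $t=dy$ the function $w\mapsto\Omega(Q(w)/t,t)f(w)$ is Schwartz, and $|t|=X^{-1}$. Replace $\xi$ by $d\xi$ and apply \eqref{PS} to the inner sum. By Proposition \ref{prop:expansion} we may then interchange the two sums, so
$$
\Sigma(X)N(X)=X^n\sum_{\xi\in V(F)}T_\xi(y).
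$$
Since $\cG(y)=1$, the same proposition gives
\begin{equation}\label{count}
\Gamma_{F\infty}(1)N(X)=X^{n-2}(\beta+\beta'\log X)+X^{n/2}\sum_{Q^\vee(\xi)=0}\alpha_\xi+O(X^{n/2-1}\log X).
\end{equation}

It remains to identify the coefficients. For $\mathrm{Re}(s)>1$ we have
$$
\cD(\chi_s,\xi)=\int_{C_F}T_\xi(t)\chi_s(t)\,dt^\times .
$$
The part with $|t|\geq1$ converges absolutely for all large $\mathrm{Re}(s)$, and hence is entire. In the part with $|t|\leq1$ insert Proposition \ref{prop:expansion} and use \eqref{vol}. We find that
\begin{equation}\label{poles}
\cD(\chi_s,\xi)-z_F\left(\frac{\delta_{\chi\cG}\,\alpha_\xi}{s+n/2-1}+\frac{\delta_\xi\delta_\chi\,\beta}{s+1}+\frac{\delta_\xi\delta_\chi\,\beta'}{(s+1)^2}\right)
\end{equation}
extends holomorphically to $\mathrm{Re}(s)>-n/2$.

Suppose that $n>4$ or $\cG\neq1$. Then $\beta'=0$, and the first two fractions in \eqref{poles} never have a pole at the same point. Hence
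$$
\Res_{s=-1}\cD(1_s,0)=z_F\beta,\qquad\Res_{s=1-n/2}\cD(\cG_s,\xi)=z_F\alpha_\xi .
$$
Suppose instead that $n=4$ and $\cG=1$. The second of these formulae still holds for $\xi\neq0$, while
$$
\Res_{s=-1}\cD(1_s,0)=z_F(\alpha_0+\beta),\qquad\lim_{s\to-1}\frac{\cD(1_s,0)}{\Lambda_F(s+2)^2}=\frac{z_F\beta'}{\ell_F^2}.
$$
In both cases the theorem follows from \eqref{count}, because $\ell_F=\Gamma_{F\infty}(1)z_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Here $\ell_\QQ=1$, so if $\cG=1$ this is a special case of Theorem \ref{thm:main}. If $\cG\neq1$, then $\cG$ is nontrivial on $\widehat\ZZ^\times$. For $u\in\widehat\ZZ^\times$ the substitution $w\mapsto uw$ shows that $I(ut,\xi)=I(t,\xi)$, so $\cD(\cG_s,\xi)=0$ and only the first term in Theorem \ref{thm:main} survives. The assertions about the vanishing of $c_0$ and $c_2$ follow from \eqref{conditions} and \eqref{poles}.
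\end{proof}

\begin{rem}
Theorem \ref{thm:main} involves only the difference $\cD$, but the argument also continues $\cI(\Phi,\chi_s)(\xi)$ and $\cI(\Phi^{\mathrm{sw}},\chi_s)(\xi)$ separately. If $\Omega$ is not antisymmetric, Theorem \ref{thm:exact} holds without \eqref{vanish}. Then \eqref{three} acquires a fourth term, shaped like the third with $n/2$ in place of $n/2-1$. Its only new effect is to add a constant to $T_0(y)$, and thus a possible simple pole at $s=0$.
\end{rem}

\section{The local integrals}\label{sec:local}

In this section the place $v$ is arbitrary. Our functions depend on a parameter $p$ in a finite product $Z$ of local fields. It is suppressed in the formulae.

\begin{lem}\label{lem:local}
Let $C\subset F^2-0$ be compact, and let $h\in\cS(F^2\times V(F)\times Z)$ be supported in $C\times V(F)\times Z$. There is a function $h^*\in\cS(F^2\times V(F)\times Z)$ such that
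$$
\cH(h)(b,\eta)=\cG_{n/2}(b)\,h^*\left(b,\frac{Q^\vee(\eta)}{b},\eta\right)
$$
for all $b\in F^\times$ and $\eta\in V(F)$, and such that $h^*(\cdot,p)=0$ whenever $h(\cdot,p)=0$.
\end{lem}

\begin{proof}
Schwartz functions are preserved by partial Fourier transforms and by integrating out a variable. Suppose that one coordinate $c$ stays in a compact subset of $F^\times$ on the support. Then we may also multiply by a quasi-character of $c$, or by $\psi$ of a polynomial in the coordinates and $c^{-1}$. We may further make any change of variables that sends $c$ to $\pm c^{\pm1}$ and is given, along with its inverse, by such polynomials. We build $h^*$ using these operations, all of which are linear and leave $p$ fixed.

By a partition of unity we may assume that $b\neq0$ on $C$, or that $x\neq0$ on $C$.

Suppose that $b\neq0$ on $C$. Then $g(b,\eta)=\cG_{-n/2}(b)\cH(h)(b,\eta)$ is Schwartz, with $b$ confined to a compact subset of $F^\times$. Indeed, it is obtained by multiplying $h$ by $\cG_{-n/2}(b)\psi(xQ(w)/b)$, taking the Fourier transform in $w$ at $\eta/b$, and integrating out $x$. Choose $\omega\in\cS(F)$ with $\omega(0)=1$ and put
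$$
h^*(b,u,\eta)=g(b,\eta)\,\omega\big(u-Q^\vee(\eta)/b\big).
$$

Suppose that $x\neq0$ on $C$, and let $\widehat h$ be the Fourier transform of $h$ in $w$. Apply \eqref{Weil} with $c=x/b$ to the function $w\mapsto h(b,x,w)\psi(\langle\eta,w\rangle/b)$, whose Fourier transform is $z\mapsto\widehat h(b,x,z+\eta/b)$. After translating $z$ we get
$$
\cH(h)(b,\eta)=\gamma_0\int_{F\times V(F)}\cG_{n/2}(b/x)\,\widehat h(b,x,z)\,\overline\psi\left(\frac bx\,Q^\vee\left(z-\frac\eta b\right)\right)dx\,dz .
$$
Expanding $Q^\vee(z-\eta/b)$ gives the required identity with
\begin{equation}\label{hstar}
h^*(b,u,\eta)=\gamma_0\int_{F\times V(F)}\cG_{-n/2}(x)\,\widehat h(b,x,z)\,\psi\left(\frac{\langle\eta,J^{-1}z\rangle-u-bQ^\vee(z)}{x}\right)dx\,dz .
\end{equation}
In the variables $(-1/x,J^{-1}z/x)$ this is a partial Fourier transform of a Schwartz function, evaluated at $(u,\eta)$. Hence $h^*$ is Schwartz.
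\end{proof}

\section{The unramified computation}\label{sec:unram}

Now let $v$ be finite and not dyadic, with ring of integers $\OO$ and uniformizer $\varpi$. Assume that $\psi$ has conductor $\OO$ and that $J\in\GL_n(\OO)$.

\begin{lem}\label{lem:unram}
Let $h$ be the characteristic function of the set of $(b,x,w)$ with $\max(|b|,|x|)=1$ and $w\in V(\OO)$. Then, with $u=Q^\vee(\eta)/b$,
$$
\cH(h)(b,\eta)=\cG_{n/2}(b)\,\one_{V(\OO)}(\eta)\,\big(\one_{\OO^2}(b,u)-|\varpi|\,\one_{\OO^2}(b/\varpi,\varpi u)\big).
$$
\end{lem}

\begin{proof}
Applying \eqref{Weil} to $\one_{V(\OO)}$ with $c\in\OO^\times$ shows that $\gamma_0=1$ and that $\cG$ is trivial on $\OO^\times$.

If $b\notin\OO$, both sides vanish. If $b\in\OO^\times$, then $x$ runs over $\OO$ and $\psi(xQ(w)/b)=1$, and both sides equal $\one_{V(\OO)}(\eta)$. If $b\in\varpi\OO$, then $x$ runs over $\OO^\times$ and we can use \eqref{hstar}. There $\widehat h(b,x,z)=\one_{V(\OO)}(z)$ and $\psi(bQ^\vee(z)/x)=1$ on the support, so the integral over $z$ is $\one_{V(\OO)}(\eta)$. The integral over $x$ is
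\[
\int_{\OO^\times}\overline\psi(u/x)\,dx=\int_{\OO^\times}\overline\psi(ux)\,dx=\one_\OO(u)-|\varpi|\,\one_\OO(\varpi u).\qedhere
\]
\end{proof}

\end{document}
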